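\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\seq}{\subseteq}
\newcommand{\longc}{,\ldots,}
\newcommand{\longp}{+\dotsb+}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremprime}{Theorem 1$'$}

\title{Additive Bases without Pl\"unnecke's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Lev, Muzychuk, and Pinchasi showed that in a non-trivial finite abelian group
$G$ of exponent $m$, any $k>2m\ln\log_2|G|$ generating sets together make up
an additive basis. We give a short, self-contained proof of this theorem. The
Pl\"unnecke--Ruzsa inequality, on which the original proof rests, is not
needed: the only property of sumsets behind our growth estimate is that a
non-empty proper subset of $\Z/m\Z$ gets larger when $\{0,1\}$ is added to
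it. The same argument lowers the leading coefficient from $2$ to $2/e$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

A finite multiset of elements of an abelian group $G$ is called an
\emph{additive basis} if each element of $G$ is the sum of one of its
submultisets, the empty sum being $0$.

The additive basis conjecture of Jaeger, Linial, Payan, and Tarsi \cite{jlpt}
asserts that, for $p$ prime, the multiset union of $k$ linear bases of
$\F_p^n$ is an additive basis once $k$ is large in terms of $p$ alone. Alon,
Linial, and Meshulam \cite{alm} obtained this conclusion with
$k=O_p(\log n)$. The conjecture has very recently been proved, with
$k=2(p-1)$, by Keevash and by Zhou, after Yu had settled the case $p=3$; see
\cite{k} and the references there. These algebraic arguments concern vector
spaces over prime fields. Our subject is the following result of Lev,
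Muzychuk, and Pinchasi, which applies to groups of any exponent.

\begin{theorem}[{\cite[Theorem~1]{lmp}}]\label{t:main}
Suppose that each of the sets $B_1\longc B_k$ generates the finite abelian
group $G\ne\{0\}$, and denote by $m$ the exponent of $G$. Then the union of
these sets, taken with multiplicities, is an additive basis of $G$ whenever
$k>2m\ln\log_2|G|$.
\end{theorem}

As in \cite{lmp}, we write $B^\ast$ for the set of all subset sums of $B$, so
that the conclusion reads $B_1^\ast\longp B_k^\ast=G$. The \emph{density} of
a set $S\seq G$ in a coset $X$ of a subgroup is $|S\cap X|/|X|$, and
$\delta(S):=|S|/|G|$ is its density in the whole group.

The proof in \cite{lmp} depends on the Pl\"unnecke--Ruzsa inequality
$|S|^{h-1}|hA|\le|S+A|^h$, where $hA$ is the $h$-fold sumset of $A$. Since
$(m-1)B^\ast=G$ for a generating set $B$, this inequality gives
$\delta(S+B^\ast)\ge\delta(S)^{1-1/(m-1)}$ for non-empty $S$. One iterates
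until the density exceeds $1/2$, and finishes by the box principle. Hatami and
de~Quehen \cite{hq} give a shorter argument along the same lines, valid for
arbitrary sets $A_i$ with $hA_i=G$ in place of the $B_i^\ast$. In both papers
the main work is done by the quoted inequality, which is usually proved either
with Pl\"unnecke's commutative graphs or with the lemma of Petridis \cite{p}
on subsets of minimal growth. There is also a Fourier-analytic approach, due
to Arsovski \cite{a}, showing that $B_1^\ast\longp B_k^\ast$ contains a coset
of size at least $|G|^{1-c\varepsilon^k}$, with $c$ and $\varepsilon<1$
depending on $m$.

We keep the iteration and the box principle from \cite{lmp}, but obtain the
growth directly, adding one generator at a time. No $h$-fold sumsets appear,
and the only tool beyond calculus is the triangle inequality for an
$\ell^p$-norm. The direct argument also gives faster growth. This makes the
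rank estimate used in \cite{lmp} unnecessary, and leads to a sharper form of
Theorem~\ref{t:main}.

\begin{theoremprime}
With $G$, $m$, and $B_1\longc B_k$ as in Theorem~\ref{t:main}, we have
$B_1^\ast\longp B_k^\ast=G$ whenever
  $$ \lfloor k/2\rfloor > \frac me\,\ln\log_2|G|. $$
\end{theoremprime}

The growth estimate itself is as follows.

\begin{theorem}\label{t:growth}
Let $m$ be a positive integer, and put $\theta:=e^{-e/m}$. If $B$ generates a
finite abelian group $G$ whose exponent divides $m$, then every $S\seq G$
satisfies
  $$ \delta(S+B^\ast)\ge\delta(S)^\theta. $$
\end{theorem}

Here $e^{-e/m}$ cannot be replaced by $e^{-c/m}$ with an absolute constant
$c>e$; see the remark at the end of the paper.

Theorem~\ref{t:growth} is a sumset counterpart of Lev's edge-isoperimetric
inequality \cite{l}, by which, for non-empty $S$, at least
$(e/m)|S|\ln(|G|/|S|)$ pairs $(s,b)\in S\times B$ have $s+b\notin S$. Both the
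constant $e/m$ and the slicing of $S$ along cosets occur in that paper.
Induction on the dimension through a one-dimensional inequality for functions
is familiar from the Pr\'ekopa--Leindler inequality, and was applied to
sumsets in $\Z^d$ by Matolcsi, Ruzsa, Shakan, and Zhelezov \cite{mrsz}. The
passage from sets to functions by level sets and the triangle inequality is
the classical device by which Federer and Fleming \cite{ff}, and Maz'ya,
derived the Sobolev inequality from the isoperimetric one. We borrow these
ideas, but use none of the results just mentioned.

\section{The proofs}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:main}$'$, given
Theorem~\ref{t:growth}]
Let $l:=\lfloor k/2\rfloor$. The hypothesis of Theorem~\ref{t:main}$'$ says
that $\theta^l\log_2|G|<1$. Starting from $\{0\}$ and applying
Theorem~\ref{t:growth} $l$ times, we see that $S:=B_1^\ast\longp B_l^\ast$
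satisfies
  $$ \delta(S)\ge|G|^{-\theta^l}=2^{-\theta^l\log_2|G|}>\frac12. $$
The set $T:=B_{l+1}^\ast\longp B_k^\ast$ has at least $l$ summands, so that
$\delta(T)>1/2$ too. Hence $S$ meets $g-T$ for every $g\in G$, which means
that $S+T=G$. This proves Theorem~\ref{t:main}$'$.

Now let $k>2m\ln\log_2|G|$. If $k\ge2$, then $l\ge k/3$, and
Theorem~\ref{t:main}$'$ applies because $2/3>1/e$. If $k=1$, then $|G|=2$
(as $m\ge 2$ and $4\ln\log_23>1$), and so $B_1^\ast=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:growth}]
Write $\Z_m:=\Z/m\Z$. Since $1/\theta>1$, the formula
  $$ \|f\|:=\Big(\frac1m\sum_{i\in\Z_m}|f(i)|^{1/\theta}\Big)^{\theta} $$
defines a norm on the real functions on $\Z_m$. For $0<x\le1$, the function
$u(s):=x^{e^{-s}}$ has derivative $u\ln(1/u)\le1/e$; comparing $u(e/m)$ with
$u(0)$ gives $x^\theta\le x+1/m$. A non-empty proper subset $I$ of $\Z_m$
satisfies $|I\cup(I+1)|\ge|I|+1$, and so for its indicator function we get
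\begin{equation}\label{e:cyclic}
  \|\one_I\|=\Big(\frac{|I|}m\Big)^\theta\le\frac{|I\cup(I+1)|}m.
\end{equation}
Trivially, \eqref{e:cyclic} holds for $I=\varnothing$ and $I=\Z_m$ as well.

Keeping $m$ fixed, we argue by induction on $|B|$. If $B$ is empty, then
$G=B^\ast=\{0\}$ and the assertion is clear. Otherwise pick $b\in B$, and let
$H$ be the subgroup generated by $C:=B\setminus\{b\}$. As $mb=0$, the map
$i\mapsto H+ib$ is a homomorphism of $\Z_m$ onto $G/H$, and therefore takes
each value equally often. Thus the density of any set in $G$ is the mean of
its densities in the cosets $H+ib$, over $i\in\Z_m$. In particular, letting
  $$ f(i):=\Big(\frac{|S\cap(H+ib)|}{|H|}\Big)^\theta,\quad i\in\Z_m, $$
we have $\|f\|=\delta(S)^\theta$.

By the induction hypothesis, applied in $H$ to the set $(S-ib)\cap H$, the
density of $S+C^\ast$ in $H+ib$ is at least $f(i)$. Since $S+B^\ast$ contains
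both $S+C^\ast$ and $S+C^\ast+b$, its density in $H+ib$ is at least
$\max\{f(i),f(i-1)\}$. This maximum exceeds $t$ exactly when
$i\in I_t\cup(I_t+1)$, where $I_t:=\{i\in\Z_m\colon f(i)>t\}$. Consequently,
by \eqref{e:cyclic} and the triangle inequality,
\begin{align*}
  \delta(S+B^\ast)
    &\ge \frac1m\sum_{i\in\Z_m}\max\{f(i),f(i-1)\}
     = \int_0^1\frac{|I_t\cup(I_t+1)|}m\,dt \\
    &\ge \int_0^1\|\one_{I_t}\|\,dt
     \ge \Big\|\int_0^1\one_{I_t}\,dt\Big\| = \|f\| = \delta(S)^\theta.
\end{align*}
(The integrands are step functions, so the integrals are finite sums.)
\end{proof}

We remark that the induction loses nothing in the exponent. It works for any
$\theta\in(0,1]$ such that
  $$ (a/m)^\theta\le(a+1)/m,\quad a=1\longc m-1, $$
and these conditions are also necessary, as one sees by taking $G=\Z_m$,
$B=\{1\}$, and $S=\{1\longc a\}$. If $\theta=e^{-c/m}$ with $c>0$ fixed, and
$a=\lfloor m/e\rfloor$, then $m(a/m)^\theta-a$ tends to $c/e$ as $m\to\infty$.
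Hence for $c>e$ the estimate of Theorem~\ref{t:growth} with this $\theta$
fails for all large $m$.

\begin{thebibliography}{MRSZ}

\bibitem[ALM]{alm} N.~Alon, N.~Linial, and R.~Meshulam,
Additive bases of vector spaces over prime fields,
\emph{J. Combin. Theory Ser. A} \textbf{57} (1991), 203--210.

\bibitem[A]{a} B.~Arsovski,
Additive bases via Fourier analysis,
\emph{Combin. Probab. Comput.} (2021).

\bibitem[FF]{ff} H.~Federer and W.~H.~Fleming,
Normal and integral currents,
\emph{Ann. of Math. (2)} \textbf{72} (1960), 458--520.

\bibitem[HQ]{hq} H.~Hatami and V.~de~Quehen,
On the additive bases problem in finite fields,
\emph{Electron. J. Combin.} \textbf{23}(3) (2016), \#P3.33; arXiv:1607.00563.

\bibitem[JLPT]{jlpt} F.~Jaeger, N.~Linial, C.~Payan, and M.~Tarsi,
Group connectivity of graphs---a nonhomogeneous analogue of nowhere-zero flow
properties, \emph{J. Combin. Theory Ser. B} \textbf{56} (1992), 165--182.

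\bibitem[K]{k} P.~Keevash,
A proof of the Additive Basis Conjecture, arXiv:2612.28575 (2026).

\bibitem[L]{l} V.~F.~Lev,
Edge-isoperimetric problem for Cayley graphs and generalized Takagi function,
arXiv:1202.2566 (2012).

\bibitem[LMP]{lmp} V.~F.~Lev, M.~E.~Muzychuk, and R.~Pinchasi,
Additive bases in abelian groups,
\emph{Int. J. Number Theory} \textbf{6} (2010), 799--809; arXiv:0812.2613.

\bibitem[MRSZ]{mrsz} D.~Matolcsi, I.~Z.~Ruzsa, G.~Shakan, and D.~Zhelezov,
An analytic approach to cardinalities of sumsets,
\emph{Combinatorica} \textbf{42} (2022); arXiv:2003.04075.

\bibitem[P]{p} G.~Petridis,
New proofs of Pl\"unnecke-type estimates for product sets in groups,
\emph{Combinatorica} \textbf{32} (2012), 721--733.

\end{thebibliography}

\end{document}
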